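# Sharp well-posedness of the stationary Hall-MHD system in critical Besov spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all pairs $(p,r)\in[1,\infty]^2$ for which the stationary Hall-MHD system on $\mathbb R^3$ is well-posed with velocity, magnetic field and current in $\dot B^{3/p-1}_{p,r}$. These are $p<3$, $r<\infty$, and $p=3$, $3/2\le r\le2$. In these cases uniqueness is unconditional, and the solution map is uniformly continuous only for $r=1$. For $p<3$, $r=\infty$, small solutions exist and are unique, but depend discontinuously on the forces. The main tool is an $L^p$ and Morrey estimate for the Hall operator that does not require a bounded magnetic field.

## 1. Introduction

Fix $\mu,\nu,h>0$. We study

$$
\begin{cases}
-\mu\Delta u+\operatorname{div}(u\otimes u-B\otimes B)+\nabla\pi=f,\\
-\nu\Delta B+h\operatorname{curl}\operatorname{div}(B\otimes B)-\operatorname{curl}(u\times B)=g,\\
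\operatorname{div}u=\operatorname{div}B=0
\end{cases}\tag{H}
$$

on $\mathbb R^3$, in the sense of distributions. For divergence-free $b$ we write $b\cdot\nabla w=\operatorname{div}(w\otimes b)=\sum_i\partial_i(b_iw)$. The current $J=\operatorname{curl}B$ satisfies $J\times B=B\cdot\nabla B-\nabla|B|^2/2$, so (H) is the usual Hall-MHD system. The fields $u,B,g$ are always divergence-free. Put

$$
\mathcal D_{p,r}=\{(f,g):f,g,\operatorname{curl}g\in\dot B^{3/p-3}_{p,r}\},\qquad
\mathcal S_{p,r}=\{(u,B):u,B,J\in\dot B^{3/p-1}_{p,r}\}.
$$

As in [TTZ], (H) is *well-posed* if there are $\varepsilon,\delta>0$ such that every datum of norm less than $\varepsilon$ has exactly one solution of norm less than $\delta$, and the solution map is continuous.

### Previous results

Tan, Tsurumi and Zhang [TTZ] proved the following.

- (H) is well-posed for $1\le p<3$ when $u$ and $J$ have summation index $r=1$. The field $B$ may have any index $m\le2$.
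- For $p=2$ and every $r$, existence and uniqueness hold for small data. Continuity is left open.
- Ill-posedness is inherited from the Navier–Stokes equations when $p>3$, or when $p=3$ and $r\notin[3/2,2]$. This builds on Tsurumi [Ts] and Li–Yu–Zhu [LYZ].

Ferreira and da Silva [FS] extended the first result to the Besov–Morrey spaces $\mathcal N^{3/p-1}_{p,a,1}$, $1\le a\le p<3$, assuming $p<3/2$ or $a\ge(p+1)/2$. They also need summation index $1$ for $u$ and $J$.

To my knowledge, existence in $\mathcal S_{p,r}$ was not known for any $r>1$ with $p\ne2$, and continuity was not known for any $r>1$. For comparison, the stationary Navier–Stokes equations are well-posed for all $p<3$ and $1\le r\le\infty$ [KKS].

### New results

**Theorem 1.** Let $1\le p,r\le\infty$. Then (H) is well-posed from $\mathcal D_{p,r}$ to $\mathcal S_{p,r}$ if and only if

$$
p<3,\ r<\infty,\qquad\text{or}\qquad p=3,\ \tfrac32\le r\le2.\tag{1.1}
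$$

Moreover:

1. Under (1.1), the solution for small data is unique in all of $\mathcal S_{p,r}$.
2. Under (1.1), the solution map is Lipschitz if $r=1$. If $r>1$, it is not uniformly continuous on any neighbourhood of $0$.
3. If $p<3$ and $r=\infty$, small data have unique small solutions, but the solution map has discontinuities arbitrarily close to $0$.

The case $(p,r)=(3,3/2)$ is left open in [LYZ, TTZ] even for the Navier–Stokes equations.

Existence and dependence on the data will be treated in Besov–Morrey spaces [KY], with separate indices for the current. Assume

$$
p\le q<\infty,\qquad \frac1p-\frac1q<\frac13,\qquad 1\le r\le\rho\le\infty,
$$

and one of the following:

- **(A)** $1\le a\le p<3$, $a>2p/3$ and $1\le m\le2r$;
- **(B)** $a=p=3$ and $r,m\in[3/2,2]$.

Set

$$
U=\mathcal N^{3/p-1}_{p,a,r},\qquad V=\mathcal N^{3/p-1}_{p,a,m},\qquad W=\mathcal N^{3/q}_{q,aq/p,\rho}.
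$$

The norms are recalled in Section 2; one has $\mathcal N^s_{p,p,r}=\dot B^s_{p,r}$. A superscript $-k$ lowers the smoothness by $k$. Let

$$
\mathcal S=U\times(V\cap W),\qquad \mathcal D=U^{-2}\times(V^{-2}\cap W^{-2}).
$$

**Theorem 2.** There are $\varepsilon,\delta,C>0$ such that, if $\|(f,g)\|_{\mathcal D}<\varepsilon$, then (H) has exactly one solution with $\|(u,B)\|_{\mathcal S}<\delta$. It satisfies $\|(u,B)\|_{\mathcal S}\le C\|(f,g)\|_{\mathcal D}$. The solution map is Lipschitz into $U\times V$. As a map into $\mathcal S$, it is

1. Lipschitz if $\rho=1$;
2. continuous, but not uniformly continuous on any neighbourhood of $0$, if $1<\rho<\infty$;
3. discontinuous at points arbitrarily close to $0$ if $\rho=\infty$.

The case $q=p$, $r=\rho=1$ contains [TTZ, Theorem 1.1] and the Hall-MHD theorem of [FS], since $(p+1)/2>2p/3$. Taking $q>3$ allows currents of negative smoothness.

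### Method

For $\rho>1$ the magnetic field need not be bounded, so the Hall term is not a perturbation of $-\nu\Delta$. After removing one curl, the principal operator is $\nu\operatorname{curl}+h\mathbb P(B\cdot\nabla)$, where $\mathbb P$ is the Leray projector. On the two helical components of a dyadic block it acts, up to commutators, as $\pm\nu|D|+hB\cdot\nabla$. In a stationary problem the sign is harmless. Both operators can be inverted using only a bound on the gradient of the low-frequency part of $B$.

Several ingredients come from elsewhere. The helical decomposition is classical; see [CM]. Lagrangian coordinates are used for frequency-localized transport–diffusion equations in [HK]. Our treatment of $u\times B$ localizes the electron velocity $u-hJ$ of Danchin–Tan [DT]. Continuity uses frequency envelopes in the sense of [Ta], and Section 5 adapts the low–high interaction idea of [KT].

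## 2. Spaces and products

Put $\sigma=3/p$, $\tau=3/q$ and $d=3a/p$. Our assumptions give

$$
2<d\le3,\qquad 1\le\sigma\le d,\qquad 0<\tau\le\sigma,\qquad \sigma-\tau<1.
$$

For $0<\alpha\le d$, let $X_\alpha$ be the Morrey space with norm

$$
\|v\|_\alpha=\sup_{x,R}\Big(R^{d-3}\int_{|y-x|<R}|v|^{d/\alpha}\,dy\Big)^{\alpha/d},
$$

and let $X_0=L^\infty$. If $d=3$, then $X_\alpha=L^{3/\alpha}$. Lebesgue norms are always written $\|\cdot\|_{L^s}$.

Let $\chi$ be smooth and radial, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $S_j=\chi(2^{-j}D)$, $\Delta_j=S_j-S_{j-1}$ and $\tilde\Delta_j=\sum_{|k-j|\le2}\Delta_k$. Define

$$
[v]_j^{\alpha,t}=2^{j(\alpha+t)}\|\Delta_jv\|_\alpha,\qquad
\langle v\rangle_j^{\alpha,t}=\sum_k2^{-\eta|j-k|}[v]_k^{\alpha,t}.
$$

Here $\eta>0$ is fixed small enough for the finitely many uses of Lemma 3. The norms of $U^{-k}$, $V^{-k}$ and $W^{-k}$ are

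$$
\|[v]^{\sigma,-1-k}\|_{\ell^r},\qquad \|[v]^{\sigma,-1-k}\|_{\ell^m},\qquad \|[v]^{\tau,-k}\|_{\ell^\rho}.
$$

By Young's inequality, $[v]$ may be replaced by $\langle v\rangle$ here. Elements are tempered distributions with $v=\sum_j\Delta_jv$. All these spaces except $W$ are complete, and $W$ is used only through the complete space $V\cap W$. The operators $\mathbb P$ and $\operatorname{curl}^{-1}=(-\Delta)^{-1}\operatorname{curl}$ act block by block.

We use four elementary facts.

- **Hölder and Young.** $\|vw\|_{\alpha+\beta}\le\|v\|_\alpha\|w\|_\beta$ if $\alpha+\beta\le d$. Convolution with a finite measure is bounded on $X_\alpha$.
- **Bernstein.** If $v$ has spectrum in $|\xi|\lesssim2^j$, then $\|v\|_\beta\lesssim2^{j(\alpha-\beta)}\|v\|_\alpha$ for $\beta\le\alpha$. For $\beta=0$, use that averages of $|v|$ over balls of radius $R$ are $O(R^{-\alpha}\|v\|_\alpha)$. For other $\beta$, use $\|v\|_\beta\le\|v\|_\alpha^{\beta/\alpha}\|v\|_0^{1-\beta/\alpha}$.
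- **Composition.** If $\Phi$ is a volume-preserving diffeomorphism with Lipschitz constant at most $2$, then $\|v\circ\Phi\|_\alpha\le2\|v\|_\alpha$.
- **Commutators.** If $\vartheta\in C_c^\infty$, the mean value theorem gives

$$
\|[\vartheta(2^{-j}D),b]v\|_\alpha\lesssim2^{-j}\|\nabla b\|_{L^\infty}\|v\|_\alpha.\tag{2.1}
$$

The spaces $U$ and $V$ embed in the uniformly local space $L^2_{\rm uloc}$, and $S_nv\to v$ there. In case (A), sum the low frequencies in $L^\infty$ and the high frequencies in $X_\alpha$ with $\alpha=\min(\sigma,d/2)>1$. In case (B), use $\dot B^0_{3,2}\subset L^3$. Thus the products in (H) are ordinary products of functions.

By Fourier supports,

$$
\Delta_j(vw)=L_j(v,w)+L_j(w,v)+H_j(v,w),
$$

where

$$
L_j(v,w)=\Delta_j(S_{j-4}v\,\tilde\Delta_jw),\qquad
H_j(v,w)=\sum_{\substack{k,l\ge j-3\\|k-l|\le5}}\Delta_j(\Delta_kv\,\Delta_lw).
$$

**Lemma 3.** Let $0\le\alpha,\beta\le d$ and $0\le\gamma\le\theta:=\min(d,\alpha+\beta)$. The bound

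$$
2^{j(\gamma+s+t)}\|Z_j\|_\gamma\lesssim\langle v\rangle_j^{\alpha,s}\langle w\rangle_j^{\beta,t}
$$

holds for $Z_j=L_j(v,w)$ if $s+(\gamma-\beta)_+<0$, and for $Z_j=H_j(v,w)$ if $\theta+s+t>0$.

*Proof.* For $L_j$, put $\alpha'=(\gamma-\beta)_+$. Then $\alpha'\le\alpha$ and $\gamma-\alpha'\le\beta$. Hölder's inequality in $X_{\alpha'}\times X_{\gamma-\alpha'}$ and Bernstein's inequality bound the left side by

$$
C\langle w\rangle^{\beta,t}_j\sum_{k\le j}2^{(j-k)(\alpha'+s)}[v]^{\alpha,s}_k.
$$

For $H_j$, use Bernstein's inequality from $X_\theta$ to $X_\gamma$, and then Hölder's inequality in $X_\alpha\times X_{\theta-\alpha}$. The $(k,l)$ term contributes at most $C2^{(j-k)(\theta+s+t)}[v]_k^{\alpha,s}[w]_l^{\beta,t}$. Summation proves both claims. ∎

**Lemma 4.** Let $u,u'\in U$ and $b,w\in V\cap W$, with $\operatorname{div}b=0$. Put $b^j=S_{j-4}b$. Then

$$
\|u\otimes u'\|_{U^{-1}}\lesssim\|u\|_U\|u'\|_U,\quad
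\|b\otimes w\|_{U^{-1}}\lesssim\|b\|_V\|w\|_V,\quad
\|u\times b\|_{V^{-1}}\lesssim\|u\|_U\|b\|_V,\tag{2.2}
$$

$$
\|b\cdot\nabla w\|_{V^{-1}}\lesssim\|b\|_V\|w\|_W.\tag{2.3}
$$

For $(\alpha,t)=(\sigma,-1)$ or $(\tau,0)$,

$$
2^{j(\alpha+t-1)}\|\Delta_j(b\cdot\nabla w)-b^j\cdot\nabla\Delta_jw\|_\alpha\lesssim\|b\|_W\langle w\rangle_j^{\alpha,t}.\tag{2.4}
$$

Also,

$$
2^{j(\tau-1)}\|\Delta_j(u\times b)-\Delta_ju\times b^j\|_\tau\lesssim\|b\|_W\langle u\rangle_j^{\sigma,-1}.\tag{2.5}
$$

If in addition $b\in L^\infty$, then

$$
\|b\cdot\nabla w\|_{W^{-1}}\lesssim\|b\|_{W\cap L^\infty}\|w\|_W,\qquad
\|u\times b\|_{W^{-1}}\lesssim\|b\|_{W\cap L^\infty}\|u\|_U.\tag{2.6}
$$

*Proof.* For (2.2) in case (A), apply Lemma 3 with $\alpha=\beta=\gamma=\sigma$ and $s=t=-1$. This is allowed because $\min(d,2\sigma)>2$. Then use Hölder's inequality for sequences and $m\le2r$. In case (B), use $\dot B^0_{3,2}\subset L^3$ and Jawerth's embedding [J]:

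$$
L^{3/2}=\dot F^0_{3/2,2}\subset\dot B^{-1}_{3,3/2}.\tag{2.7}
$$

Since $\operatorname{div}b=0$,

$$
\Delta_j(b\cdot\nabla w)=\sum_i\big(L_j(b_i,\partial_iw)+L_j(\partial_iw,b_i)+\partial_iH_j(b_i,w)\big).\tag{2.8}
$$

For (2.3), take $\gamma=\sigma$ and give $b,\nabla w,w$ the indices $(\sigma,-1),(\tau,-1),(\tau,0)$. The conditions of Lemma 3 for the three terms are $-1+\sigma-\tau<0$, $-1<0$ and $\min(d,\sigma+\tau)>1$. All three hold.

For (2.4), note that

$$
\|\nabla b^j\|_{L^\infty}\lesssim2^j\|b\|_W.\tag{2.9}
$$

The first term of (2.8) differs from $b^j\cdot\nabla\Delta_jw$ by $\sum_i[\Delta_j,b_i^j]\partial_i\tilde\Delta_jw$, to which (2.1) applies. In the other two terms, take $\gamma=\alpha$ and give $b$ the indices $(\tau,0)$. The conditions are $t-1+\alpha-\tau<0$ and $\min(d,\alpha+\tau)+t>0$. They hold for both choices of $(\alpha,t)$.

For (2.5), use (2.1) and Bernstein's inequality on $L_j(b,u)$. Use Lemma 3 on $L_j(u,b)$ and $H_j(u,b)$, with indices $(\sigma,-1)$, $(\tau,0)$ and $\gamma=\tau$. The conditions are $-1<0$ and $\min(d,\sigma+\tau)>1$.

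Finally, (2.6) follows from (2.4), (2.5), Bernstein's inequality and $r\le\rho$. ∎

## 3. The linear Hall operator

In the next two lemmas, $0\le\alpha\le d$ and $z\in X_\alpha$ has spectrum in $2^{j-1}\le|\xi|\le2^{j+1}$. The field $b$ is real, bounded and divergence-free, with spectrum in $|\xi|\le2^{j-3}$. **No constant depends on $j$ or on $\|b\|_{L^\infty}$.**

**Lemma 5.** There is $\epsilon_0>0$ such that $\|\nabla b\|_{L^\infty}\le\epsilon_02^j$ implies

$$
2^j\|z\|_\alpha\lesssim\big\||D|z+b\cdot\nabla z\big\|_\alpha.
$$

*Proof.* By scaling, take $j=0$. Choose a smooth symbol $\vartheta\ge1/4$ that equals $|\xi|$ for $1/2\le|\xi|\le2$ and equals $1$ for large $|\xi|$. Then $K=\vartheta(D)=I+k*$ with $k$ a Schwartz function, and $Kz=|D|z$.

The function $e^{-t\vartheta}-e^{-t}$ has fixed compact support and $H^2$ norm $O((1+t)^2e^{-t/4})$. Its inverse Fourier transform obeys the same bound in $L^1$. Hence

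$$
\|e^{-tK}\|_{X_\alpha\to X_\alpha}\lesssim(1+t)^2e^{-t/4}.
$$

Fix $t_0$ for which this operator norm is at most $1/4$.

Let $\Phi_t$ be the flow of $-b$, which preserves volume, and let $Y_tv=v\circ\Phi_t$. For $0\le t\le t_0$, Gronwall's inequality gives

$$
|\Phi_t(x)-\Phi_t(y)-(x-y)|\le(e^{\epsilon_0t_0}-1)|x-y|.
$$

Take $\epsilon_0$ so small that $e^{\epsilon_0t_0}\le3/2$. Then $\|Y_t\|_{X_\alpha\to X_\alpha}\le2$. A change of variables gives

$$
[K,Y_t]z(x)=\int\big(k(x-y)-k(\Phi_t(x)-\Phi_t(y))\big)Y_tz(y)\,dy.
$$

The kernel is at most $C\epsilon_0(1+|x-y|)^{-4}$ in absolute value. Thus $\|[K,Y_t]z\|_\alpha\lesssim\epsilon_0\|z\|_\alpha$.

Put $F=Kz+b\cdot\nabla z$. All derivatives of $z$ are bounded, so we may differentiate $e^{-tK}Y_tz$ pointwise in $t$. Integrating the derivative gives

$$
z=e^{-t_0K}Y_{t_0}z+\int_0^{t_0}e^{-tK}\big(Y_tF+[K,Y_t]z\big)\,dt.
$$

Therefore $\|z\|_\alpha\le(\frac12+C\epsilon_0)\|z\|_\alpha+C\|F\|_\alpha$. Decreasing $\epsilon_0$ finishes the proof. ∎

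**Lemma 6.** There is $\epsilon_1>0$ such that $\operatorname{div}z=0$ and $\|\nabla b\|_{L^\infty}\le\epsilon_12^j$ imply

$$
2^j\|z\|_\alpha\lesssim\|\nu\operatorname{curl}z+h\mathbb P(b\cdot\nabla z)\|_\alpha.
$$

*Proof.* Choose a radial $\vartheta\in C_c^\infty(\mathbb R^3\setminus\{0\})$ equal to $1$ for $1/2\le|\xi|\le2$, and set

$$
\mathbb P^\pm=\tfrac12\vartheta(2^{-j}D)\big(\mathbb P\pm|D|^{-1}\operatorname{curl}\big),\qquad z^\pm=\mathbb P^\pm z.
$$

Then $z=z^++z^-$ and $\mathbb P^\pm\mathbb P=\mathbb P^\pm$. Since $\operatorname{curl}^2=|D|^2\mathbb P$, we also have $\mathbb P^\pm\operatorname{curl}=\pm|D|\mathbb P^\pm$. With $F=\nu\operatorname{curl}z+h\mathbb P(b\cdot\nabla z)$, it follows that

$$
\pm\nu|D|z^\pm+hb\cdot\nabla z^\pm=\mathbb P^\pm F-h\sum_i[\mathbb P^\pm,b_i]\partial_iz.
$$

By (2.1), the right side has norm at most $C\|F\|_\alpha+C\epsilon_12^j\|z\|_\alpha$. Apply Lemma 5 with drift $\pm(h/\nu)b$, add the two estimates, and absorb the last term. ∎

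Define

$$
\mathcal L_bw=\nu\operatorname{curl}w+h\mathbb P(b\cdot\nabla w).
$$

A *weight* is a bounded positive sequence with $\omega_j\le2^{\eta|j-k|/2}\omega_k$ for all $j,k$. Young's inequality gives $\|\omega\langle v\rangle\|_{\ell^\rho}\lesssim\|\omega[v]\|_{\ell^\rho}$, uniformly over weights.

**Proposition 7.** There is $\epsilon_2>0$ with the following properties. All fields below are divergence-free. Let $b\in V\cap W$ with $\|b\|_W\le\epsilon_2$.

(a) Every $w\in V\cap W$ satisfies $\|w\|_V\lesssim\|\mathcal L_bw\|_{V^{-1}}$.

(b) For $u\in U$ and $E\in V^{-1}\cap W^{-1}$, the equation

$$
\mathcal L_bw=E+\mathbb P(u\times b)\tag{3.1}
$$

has a unique solution $w\in V\cap W$. Uniformly over weights,

$$
\|\omega[w]^{\tau,0}\|_{\ell^\rho}\lesssim\|\omega[E]^{\tau,-1}\|_{\ell^\rho}+\|\omega[u]^{\sigma,-1}\|_{\ell^\rho}.\tag{3.2}
$$

In particular, $\|w\|_W\lesssim\|E\|_{W^{-1}}+\|u\|_U$.

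*Proof.* The field $b^j=S_{j-4}b$ is bounded because $b\in V$. By (2.9), Lemma 6 applies to it. The error terms below have spectrum in $2^{j-2}\le|\xi|\le2^{j+2}$, where $\mathbb P$ is bounded on every $X_\alpha$.

(a) Lemma 6 with $z=\Delta_jw$, together with (2.4), gives

$$
[w]_j^{\sigma,-1}\lesssim[\mathcal L_bw]_j^{\sigma,-2}+\epsilon_2\langle w\rangle_j^{\sigma,-1}.
$$

Take $\ell^m$ norms and absorb the last term.

(b) Uniqueness follows from (a). We next prove (3.2) for any solution $w\in V\cap W$. Put $A=\operatorname{curl}^{-1}\Delta_ju$, so that $2^{j\tau}\|A\|_\tau\lesssim[u]_j^{\sigma,-1}$. We have

$$
\Delta_ju\times b^j=b^j\cdot\nabla A-\nabla(A\cdot b^j)+\sum_iA_i\nabla b_i^j.
$$

The projector removes the gradient, and (2.9) controls the last sum. By (2.4) and (2.5), the field $z=\Delta_jw-A/h$ therefore satisfies

$$
\nu\operatorname{curl}z+h\mathbb P(b^j\cdot\nabla z)=\Delta_jE-\frac\nu h\Delta_ju+R_j,
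$$

where $2^{j(\tau-1)}\|R_j\|_\tau\lesssim\epsilon_2(\langle w\rangle_j^{\tau,0}+\langle u\rangle_j^{\sigma,-1})$. Lemma 6 gives

$$
[w]_j^{\tau,0}\lesssim[E]_j^{\tau,-1}+\langle u\rangle_j^{\sigma,-1}+\epsilon_2\langle w\rangle_j^{\tau,0}.
$$

Taking weighted $\ell^\rho$ norms proves (3.2).

For existence, first suppose $b\in L^\infty$. By (2.3) and (2.6), the operators $\mathcal L_{sb}$, $0\le s\le1$, form a norm-continuous family from the divergence-free part of $V\cap W$ to that of $V^{-1}\cap W^{-1}$. They are uniformly bounded below, by (a) and by (3.2) with $u=0$. Since $\mathcal L_0=\nu\operatorname{curl}$ is invertible, the method of continuity shows that $\mathcal L_b$ is invertible. The right side of (3.1) lies in the target space by (2.2) and (2.6).

For general $b$, decrease $\epsilon_2$ and solve (3.1) with $S_nb$ in place of $b$. The solutions $w_n$ are bounded in $V\cap W$ by (a), (2.2) and (3.2). A subsequence converges to some $w$, weakly in $L^2_{\rm loc}$ and as tempered distributions. The dyadic blocks converge pointwise, and the bound $\|S_jw_n\|_{L^\infty}\lesssim2^j$ passes to the limit. Fatou's lemma thus gives $w\in V\cap W$.

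Since $S_nb\to b$ in $L^2_{\rm loc}$, we can pass to the limit in the curl of the equation, which contains no projector. A field in $V^{-1}$ with zero curl and divergence vanishes. Hence $w$ solves (3.1). ∎

## 4. Existence and continuity

Put $E=\operatorname{curl}^{-1}g$ and $T=(-\mu\Delta)^{-1}\mathbb P\operatorname{div}$. By (2.2) and (2.3), system (H) is equivalent in $\mathcal S$ to

$$
u=(-\mu\Delta)^{-1}\mathbb Pf+T(B\otimes B-u\otimes u),\qquad
\mathcal L_BB=E+\mathbb P(u\times B).\tag{4.1}
$$

Let $\mathcal K$ be the closed ball of radius $\delta\le\min(1,\epsilon_2)$ in $\mathcal S$, **with the metric of $U\times V$**. It is complete by Fatou's lemma. For $(v,b)\in\mathcal K$, define $\Gamma(v,b)=(u,w)$ by

$$
u=(-\mu\Delta)^{-1}\mathbb Pf+T(b\otimes b-v\otimes v),\qquad
\mathcal L_bw=E+\mathbb P(u\times b).
$$

The second equation uses the new velocity $u$. Proposition 7 and (2.2) give

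$$
\|\Gamma(v,b)\|_{\mathcal S}\le C\big(\|(f,g)\|_{\mathcal D}+\|(v,b)\|_{\mathcal S}^2\big).\tag{4.2}
$$

For small $\delta$ and $\varepsilon=\delta/(4C)$, the right side is at most $\delta/2$.

Mark a second point of $\mathcal K$, a second datum and the resulting image by tildes. Then

$$
\mathcal L_b(w-\tilde w)=E-\tilde E+\mathbb P\big[(u-\tilde u)\times b+\tilde u\times(b-\tilde b)-h(b-\tilde b)\cdot\nabla\tilde w\big].\tag{4.3}
$$

By Proposition 7(a), (2.2) and (2.3),

$$
\|(u-\tilde u,w-\tilde w)\|_{U\times V}\le C\|(f-\tilde f,g-\tilde g)\|_{\mathcal D}+C\delta\|(v-\tilde v,b-\tilde b)\|_{U\times V}.
$$

For small $\delta$, the map $\Gamma$ is a contraction. Its fixed points are exactly the solutions in $\mathcal K$. This proves existence, uniqueness in the ball, and Lipschitz dependence in $U\times V$. The norm bound follows from (4.2).

**Lipschitz dependence for $\rho=1$.** In this case $\|b\|_{L^\infty}\lesssim\|b\|_W$. For two solutions, (2.6) bounds the right side of (4.3) in $W^{-1}$ by

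$$
C\big(\|E-\tilde E\|_{W^{-1}}+\delta\|u-\tilde u\|_U+\delta\|B-\tilde B\|_W\big).
$$

Apply Proposition 7(b) with zero velocity and absorb the last term.

**Continuity for $\rho<\infty$.** Let $(f_k,g_k)\to(f,g)$ in the data ball. We know that $(u_k,B_k)\to(u,B)$ in $U\times V$. Use the weights $\omega^n_j=\min(1,2^{\eta(j-n)/2})$. Bernstein's inequality gives $[v]_j^{\tau,0}\lesssim2^j[v]_j^{\sigma,-1}$, so

$$
\|B_k-B\|_W\lesssim2^n\|B_k-B\|_V+\|\omega^n[B_k]^{\tau,0}\|_{\ell^\rho}+\|\omega^n[B]^{\tau,0}\|_{\ell^\rho}.
$$

By (3.2) and $r\le\rho$,

$$
\limsup_{k\to\infty}\|B_k-B\|_W\lesssim\|\omega^n[E]^{\tau,-1}\|_{\ell^\rho}+\|\omega^n[u]^{\sigma,-1}\|_{\ell^\rho}.
$$

The right side tends to $0$ as $n\to\infty$, by dominated convergence.

## 5. Failure of uniform continuity and of continuity

Let $\rho>1$. Our examples have $u=0$, so the effect is due to the Hall term. Put

$$
G(B)=-\nu\Delta B+h\operatorname{curl}(B\cdot\nabla B).
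$$

For divergence-free $B$, the pair $(0,B)$ solves (H) with data $(-B\cdot\nabla B,\,G(B))$. The operator $G$ is local, and $G(B(\lambda\cdot))=\lambda^2G(B)(\lambda\cdot)$.

We estimate magnetic fields in $\dot B^2_{1,1}\cap\dot B^3_{1,\rho}$ and data in

$$
\mathcal D_*=\dot B^0_{1,1}\times(\dot B^0_{1,1}\cap\dot B^1_{1,\rho}).
$$

These spaces embed in $V\cap W$ and $\mathcal D$, respectively. Lemma 4 applies to them with $a=p=q=r=m=1$. We separate solutions in $\dot B^0_{\infty,\infty}$, whose norm is controlled by that of $W$.

Scaling and Young's inequality for sequences give, for arbitrary points $x_k$,

$$
\Big\|\sum_kc_k2^{k(3-s)}F(2^k(\cdot-x_k))\Big\|_{\dot B^s_{1,\rho}}\le\|(c_k)\|_{\ell^\rho}\|F\|_{\dot B^s_{1,1}}.\tag{5.1}
$$

**Step 1: two profiles with the same force.** Let $\mathcal A$ be the divergence-free part of $\dot B^2_{1,1}\cap\dot B^3_{1,1}$. Fix an arbitrarily small $\kappa>0$. Choose $P\in\mathcal A\cap C_c^\infty$ and $c\in\mathbb R^3$ with $\|P\|_{\mathcal A}=|c|=\kappa$. By (2.3) and (2.6), the map

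$$
Q\mapsto\nu^{-1}\operatorname{curl}^{-1}\big[\mathcal L_PP-hc\cdot\nabla Q-h\mathbb P(Q\cdot\nabla Q)\big]
$$

is a contraction on a ball of radius $C\kappa$ in $\mathcal A$. Its fixed point satisfies $G(c+Q)=G(P)$. Moreover $Q\ne P$, since otherwise $c\cdot\nabla P=0$, which is impossible for a nonzero compactly supported field.

Choose $Q_n\in\mathcal A\cap C_c^\infty$ with $Q_n\to Q$ in $\mathcal A$. To do so, truncate the dyadic series of $Q$ and cut off the vector potential of the truncation, all of whose derivatives are integrable. By (2.3) and (2.6),

$$
R_n:=G(c+Q_n)-G(P)\to0\quad\text{in }\dot B^0_{1,1}\cap\dot B^1_{1,1}.
$$

**Step 2: a constant background of small norm.** Choose a divergence-free $\psi\in C_c^\infty(\{|x|<1\})$ with $\psi=c$ for $|x|\le1/2$. For example, take the curl of a fixed cutoff times $\frac12c\times x$. Set

$$
\Pi_n(x)=\frac1n\sum_{k=n+1}^{2n}\psi(2^kx).
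$$

Then $\Pi_n=c$ for $|x|\le2^{-2n-1}$. By scaling and (5.1),

$$
\|\Pi_n\|_{L^\infty}\lesssim\kappa,\qquad
\|\Pi_n\|_{\dot B^2_{1,1}}\lesssim\kappa2^{-n},\qquad
\|\Pi_n\|_{\dot B^3_{1,\rho}}\lesssim\kappa n^{1/\rho-1}.
$$

Hence $G(\Pi_n)\to0$ in $\dot B^0_{1,1}\cap\dot B^1_{1,\rho}$, by (2.3) and (2.6).

**Step 3: no uniform continuity.** Choose strictly increasing powers of two $\lambda_n\ge1$ such that $P(\lambda_n\cdot)$ and $Q_n(\lambda_n\cdot)$ are supported in $|x|<2^{-2n-1}$. Define

$$
B_n=P(\lambda_n\cdot),\qquad \tilde B_n=\Pi_n+Q_n(\lambda_n\cdot).
$$

By locality,

$$
G(\tilde B_n)-G(B_n)=G(\Pi_n)+\lambda_n^2R_n(\lambda_n\cdot)\to0\quad\text{in }\dot B^0_{1,1}\cap\dot B^1_{1,\rho}.
$$

Both fields tend to $0$ in $\dot B^2_{1,1}$. By (2.2), the two forces $f$ therefore tend to $0$ in $\dot B^0_{1,1}$. Thus the difference of the data tends to $0$ in $\mathcal D_*$.

For large $n$, all solution and data norms are $O(\kappa)$. Hence $(0,B_n)$ and $(0,\tilde B_n)$ are the solutions constructed in Section 4. However,

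$$
\|\tilde B_n-B_n\|_{\dot B^0_{\infty,\infty}}\to\|Q-P\|_{\dot B^0_{\infty,\infty}}>0.
$$

Since $\kappa$ is arbitrarily small, the solution map is not uniformly continuous on any neighbourhood of $0$.

**Step 4: discontinuity for $\rho=\infty$.** Put $B=\sum_{n\ge1}B_n(\cdot-ne_1)$. Obtain $B^{(n)}$ by replacing the $n$th summand with $\tilde B_n(\cdot-ne_1)$. In each sum the supports are disjoint, so the data are the sums of the individual data.

By (5.1), (2.2) and $\sum\lambda_n^{-1}\le2$, the field $B$ has norm $O(\kappa)$ in $\dot B^2_{1,1}\cap\dot B^3_{1,\infty}$, and its data have norm $O(\kappa)$ in $\mathcal D_*$. The difference $B^{(n)}-B$ and the difference of the corresponding data are translates of those in Step 3. So the data converge and the solutions do not.

This completes the proof of Theorem 2. ∎

## 6. Unconditional uniqueness

We prove Theorem 1(1). Under (1.1) we have $\dot B^{3/p-1}_{p,r}\subset L^{3,\infty}$. For $p=3$ this follows from $\dot B^0_{3,2}\subset L^3$. For $p<3$, an element $v$ of norm one satisfies $\|S_jv\|_{L^\infty}\lesssim2^j$ and $\|v-S_jv\|_{L^p}\lesssim2^{j(1-3/p)}$, and Chebyshev's inequality applies.

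We use the Hölder, Sobolev and Calderón–Zygmund inequalities in Lorentz spaces. In particular, $\dot H^1\subset L^{6,2}$ and

$$
\|vw\|_{L^2}\lesssim\|v\|_{L^{3,\infty}}\|w\|_{L^{6,2}}\lesssim\|v\|_{L^{3,\infty}}\|\nabla w\|_{L^2}.\tag{6.1}
$$

Also, $T$ maps $L^{3/2,\infty}$ to $L^{3,\infty}$ and $L^2$ to $\dot H^1$.

Let $(u,B)$ be the small solution, and let $(\tilde u,\tilde B)\in\mathcal S_{p,r}$ be any solution with the same data. These four fields, $\nabla B$ and $\nabla\tilde B$ belong to $L^{3,\infty}$. Moreover $B,\tilde B\in L^s$ for $3<s<\infty$, since their blocks have $L^s$ norm $O(\min(2^{j(1-3/s)},2^{-3j/s}))$.

Put $z=\tilde u-u$, $b=\tilde B-B$ and $\zeta=\operatorname{curl}b$. From (4.1),

$$
\nu\zeta=\mathbb P\big[(z-h\zeta)\times\tilde B+(u-hJ)\times b\big],\tag{6.2}
$$

$$
z+T(z\otimes\tilde u+u\otimes z)=T(\tilde B\otimes\tilde B-B\otimes B).\tag{6.3}
$$

**The differences lie in $\dot H^1$.** The right side of (6.2) is in $L^{3/2,\infty}$. Hence $\zeta\in L^{3/2,\infty}\cap L^{3,\infty}\subset L^2\cap L^{5/2}$, and so $b\in\dot H^1$. Since $\tilde B\in L^{10}$, we also have $\zeta\times\tilde B\in L^2$.

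Because $r<\infty$, the field $\tilde u-S_n\tilde u$ is small in $L^{3,\infty}$ for large $n$. The operator

$$
\mathcal Rv=T\big(v\otimes(\tilde u-S_n\tilde u)+u\otimes v\big)
$$

then has norm at most $1/2$ on both $L^{3,\infty}$ and $\dot H^1$. Since $S_n\tilde u\in L^{3,\infty}\cap L^\infty\subset L^{6,2}$ and $B,\tilde B\in L^4$, equation (6.3) gives $(I+\mathcal R)z\in L^{3,\infty}\cap\dot H^1$. The Neumann series shows that $z\in\dot H^1$.

**Energy estimate.** The difference of the Lorentz forces is $\zeta\times\tilde B+J\times b$. For divergence-free $\phi\in C_c^\infty$, we therefore have

$$
\mu\int\nabla z:\nabla\phi=\int(z\otimes\tilde u+u\otimes z):\nabla\phi+\int(\zeta\times\tilde B)\cdot\phi+\int B\cdot\operatorname{curl}(b\times\phi).
$$

By (6.1), each term is continuous in $\phi\in\dot H^1$, so we may take $\phi=z$. The integral of $(z\otimes\tilde u):\nabla z$ vanishes, by density and $\operatorname{div}\tilde u=0$.

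All terms of (6.2) now lie in $L^2$. Pair that equation with $\zeta$ and add the two identities. The terms containing $\tilde B$ cancel pointwise. By (6.1),

$$
\mu\|\nabla z\|_{L^2}^2+\nu\|\nabla b\|_{L^2}^2\lesssim\|(u,B,J)\|_{L^{3,\infty}}\big(\|\nabla z\|_{L^2}^2+\|\nabla b\|_{L^2}^2\big).
$$

For small data this forces $z=b=0$. ∎

## 7. End of the proof of Theorem 1

Take $a=q=p$ and $m=\rho=r$ in Theorem 2. This gives well-posedness under (1.1), and assertions (2) and (3). It also excludes well-posedness for $p<3$, $r=\infty$, because any solution map as in the definition agrees with ours near $0$.

It remains to treat $p>3$, and $p=3$ with $r\notin[3/2,2]$. These cases are due to [Ts, TTZ], using constructions from [BP, LYZ]. We include a short proof along the same lines. It applies to any notion of solution that includes locally square-integrable distributional solutions.

Take $g=B=0$ and $f=-\mu\Delta v$ with $\operatorname{div}v=0$. The equation becomes $u=v-T(u\otimes u)$. If $u$ and $v$ are $O(\kappa)$ in $L^3$, two applications of (2.7) give

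$$
\|u-v+T(v\otimes v)\|_{\dot B^0_{3,3/2}}\lesssim\kappa^3.\tag{7.1}
$$

For a real Schwartz function $\phi$ with compact spectrum, put

$$
v=M^{-1/2}\sum_{k=1}^M(4^k\lambda)^{-1}\operatorname{curl}\big(\phi\sin(4^k\lambda x_2)e_3\big).
$$

The $k$th summand is $\phi\cos(4^k\lambda x_2)e_1+O(\lambda^{-1})$ in every $L^s$. Fix $\phi,M,j$ and let $\lambda\to\infty$. Then eventually $\Delta_jv=0$, and for all $s,r'\in[1,\infty]$,

$$
\limsup\|v\|_{\dot B^0_{s,r'}}\lesssim M^{1/r'-1/2}\|\phi\|_{L^s},\qquad
\Delta_jT(v\otimes v)\to\tfrac12\Delta_jT(\phi^2e_1\otimes e_1)\ \text{ in }L^s.\tag{7.2}
$$

Fix a real Schwartz function $\phi_0$ with compact spectrum such that $\Theta=\Delta_0T(\phi_0^2e_1\otimes e_1)\ne0$. A suitable dilate of any nonzero such function will do.

**The case $p>3$, or $p=3$ and $r>2$.** Take $\phi=\kappa\phi_0$, with $\kappa$ small and fixed. Let $M\to\infty$, with $\lambda$ sufficiently large depending on $M$. By (7.2), $v\to0$ in $\dot B^{3/p-1}_{p,r}$. Also $v=O(\kappa)$ in $L^2\cap L^4$, since $\dot B^0_{s,2}\subset L^s$ for $s=2,4$.

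The Sobolev and Bernstein inequalities give

$$
T:L^1\cap L^2\to L^2\cap L^4\cap\dot B^0_{3,1}.
$$

Contraction in $L^2\cap L^4$ thus produces a solution $u=O(\kappa)$ with $\|u-v\|_{\dot B^0_{3,1}}\lesssim\kappa^2$. If $\kappa$ is small, these solutions eventually lie in any prescribed ball of $\mathcal S_{p,r}$ centred at $0$. But (7.1) and (7.2) give

$$
\|\Delta_0u\|_{L^\infty}\ge c_0\kappa^2-C\kappa^3>0,
$$

with $c_0>0$ independent of $M$ and $\kappa$. The data tend to $0$ and the solutions do not, which contradicts well-posedness.

**The case $p=3$ and $r<3/2$.** Take $M=1$ and

$$
\phi=\kappa N^{-1/3}\sum_{k=1}^N2^k\phi_0(2^k(\cdot-y_k)).
$$

As the mutual distances of the $y_k$ tend to infinity, $\|\phi\|_{L^3}\to\kappa\|\phi_0\|_{L^3}$. Translation by $y_j$ and weak lower semicontinuity give

$$
\liminf\|\Delta_jT(\phi^2e_1\otimes e_1)\|_{L^3}\ge\kappa^2N^{-2/3}\|\Theta\|_{L^3},\qquad1\le j\le N.
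$$

Choose the $y_k$ far apart, and then $\lambda$ large. Then $\|v\|_{\dot B^0_{3,1}}\lesssim\kappa$. By (2.7), contraction gives a solution with $\|u\|_{\dot B^0_{3,2}}\lesssim\kappa$. Using (7.1), (7.2) and Hölder's inequality on the indices $1\le j\le N$, we obtain

$$
\|u\|_{\dot B^0_{3,r}}\ge N^{1/r-2/3}(c_0\kappa^2-C\kappa^3).
$$

Let $\kappa\to0$, choosing $N$ so that the right side is at least $1$. The data tend to $0$ in $\mathcal D_{3,r}$. If (H) were well-posed there, its solutions would tend to $0$ in $\mathcal S_{3,r}\subset\mathcal S_{3,2}$. By uniqueness in $\mathcal S_{3,2}$ they would equal $(u,0)$, a contradiction.

Theorem 1 is proved. ∎
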